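# Tight Bounds on the Number of Minimal Hitting Sets via Monotone Local Search

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how many minimal hitting sets a hypergraph on $n$ vertices can have when its edges are small or few. For edges of size at most $k$, the maximum is $\mu_k^{n+o(n)}$ for a constant $\mu_k$. Monotone local search gives $\mu_k\le 2-1/k$ [Fomin et al., J. ACM 2019], while the best construction we know of gives $\mu_k\ge 2-O(\log k/k)$ [Tomescu, Discrete Math. 1981]. We remove the logarithmic gap:

1. For all large $k$, we have $2-12/k\le\mu_k\le 2-(\pi^2/6-o(1))/k$.
2. For every fixed $c>1$, the maximum for hypergraphs with $n^c$ edges is $2^{n-\Theta(n/\log n)}$.

The second result determines the worst-case cost of converting a polynomial-size monotone CNF to a DNF, which was left open by Miltersen, Radhakrishnan and Wegener [Theor. Comput. Sci. 2005].

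Esmer et al. [SODA 2024] showed that monotone local search is optimal in an oracle model, by computing how many solutions one sample can cover. A similar calculation appears in our construction of hypergraphs, with random samples serving as parts of the edges.

## 1 Introduction

A graph on $n$ vertices has at most $3^{n/3}$ minimal vertex covers, and this bound of Moon and Moser [9] is attained. Bounds of this kind govern the running time of exponential-time enumeration algorithms. We study the corresponding question for hypergraphs.

A *hitting set* is a set of vertices that meets every edge, and the *rank* of a hypergraph is the largest size of an edge. Let $M(n,k)$ be the maximum number of inclusion-minimal hitting sets of an $n$-vertex hypergraph of rank at most $k$. These numbers multiply under disjoint unions, so the limit $\mu_k=\lim_{n\to\infty}M(n,k)^{1/n}$ exists. Let $T(n,m)$ be the corresponding maximum over hypergraphs with at most $m$ edges of any size.

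Tomescu [14] took disjoint copies of the complete $k$-uniform hypergraph on $2k-1$ vertices, which gives
$$\mu_k\ \ge\ \binom{2k-1}{k}^{1/(2k-1)}=2-\Theta\Big(\frac{\log k}{k}\Big).$$
Branching algorithms gave upper bounds for $k=3$ [7] and for general $k$ [1]. Fomin, Gaspers, Lokshtanov and Saurabh [3] improved them to $\mu_k\le 2-1/k$ by *monotone local search*, which samples part of a solution and then searches for the rest.

The same gap appears when the number of edges is bounded. For $m=n^c$ with $c>1$, Miltersen, Radhakrishnan and Wegener [8] showed
$$2^{n-O(n\log\log n/\log n)}\ \le\ T(n,m)\ \le\ 2^{n-\Omega(n/\log n)},$$
and asked for tight bounds. They did obtain tight bounds for the analogous problem on non-monotone formulas. Their lower bound there uses parity, which has no monotone counterpart.

Esmer, Kulik, Marx, Neuen and Sharma [2] proved that monotone local search cannot be improved if the problem is accessible only through an extension oracle. Their hard instance hides a single random solution, so it says nothing about how many solutions a hypergraph can have. We show that the logarithmic factor is unnecessary in both problems above.

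> For all large $k$, there are hypergraphs of rank $k$ with $2^{n-O(n/k)}$ minimal hitting sets. There are hypergraphs with polynomially many edges and $2^{n-O(n/\log n)}$ minimal hitting sets. Both bounds are optimal up to the constant in the $O(\cdot)$.

**Benchmark 1: Complete Hypergraphs.** Tomescu's construction fixes the size of the solution inside every group of $2k-1$ vertices. This loses a factor of about $\sqrt k$ per group, which is the source of the logarithm. We fix only the total size over many groups. The size inside one group is then determined by the size outside it, so an edge must certify that outside size using few vertices.

Random sampling provides such certificates. Suppose every $s$-element set is sampled with probability $1/\binom ts$. Then a set of size $t$ contains one sampled set on average, and smaller sets contain fewer. This resembles the balance between samples and covered solutions on which the bounds of [2] rest. We sample at these rates for all $t$ at once, and treat a set sampled at rate $1/\binom ts$ as evidence of size $t$. The evidence is often wrong. However, when it is organized along a binary tree, requiring all of it to be right loses only a constant factor per group.

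The sampled families resemble Talagrand's random monotone DNFs [13]. Estimating the size of a set by an extreme random label is a standard idea in sketching [4].

**Benchmark 2: Monotone Local Search.** We also improve the constant in the bound $2-1/k$. We grow the sample one vertex at a time and use the fact that it rules out many of the remaining vertices. Random orders were used in this way by Radhakrishnan [12] for permanents, and by Paturi et al. [10, 11] and Gurumukhani et al. [6] for satisfiability. Gaspers [5] recently studied monotone local search with an extension cost that depends on the sample.

| | Lower bound [14] | Our lower bound | Our upper bound | Upper bound [3] |
|---|---|---|---|---|
| $k=3$ | $1.584$ | – | $1.598$ | $1.667$ |
| $k=4$ | $1.661$ | – | $1.682$ | $1.750$ |
| $k=5$ | $1.711$ | – | $1.736$ | $1.800$ |
| large $k$ | $2-\Theta(\frac{\log k}{k})$ | $2-\frac{12}{k}$ | $2-\frac{\pi^2/6-o(1)}{k}$ | $2-\frac1k$ |

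*Table 1: Bounds on $\mu_k$. Our entries for $k=4,5$ are numerical evaluations of formula (1) below.*

## 2 Our Results

We first fix notation and state the main theorems. We then describe the algorithm behind the upper bound and the lemma behind the lower bounds.

### 2.1 Setting and Main Theorems

Edges are nonempty. A set of vertices is *independent* if it contains no edge. Minimal hitting sets are exactly the complements of maximal independent sets, and we work with the latter. We write $\log$ for the base-2 logarithm and $\ln$ for the natural one.

**Theorem 2.1 (Main result: bounded rank).** *For all sufficiently large $k$,*
$$2-\frac{12}{k}\ \le\ \mu_k\ \le\ 2-\frac{\pi^2/6-o(1)}{k}.$$

**Theorem 2.2 (Main result: bounded number of edges).** *There are constants $C,\varepsilon>0$ such that, for all sufficiently large $n$ and all $m$ with $Cn\le m\le 2^{\varepsilon n}$,*
$$T(n,m)=2^{\,n-\Theta\left(n/\log(m/n)+\log n\right)}.$$

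### 2.2 Sequential Local Search

For an independent set $P$, let $U(P)$ be the set of vertices $v\notin P$ such that $P\cup\{v\}$ is independent.

> **Algorithm 1**
> 1. Set $P\gets\emptyset$.
> 2. While $U(P)\ne\emptyset$, add a uniformly random vertex of $U(P)$ to $P$.
> 3. Return $P$.

For $k\ge2$, put $g_k(t)=1+t+\dots+t^{k-2}$ and define
$$\varphi_k(\rho)=\rho\int_0^1\ln\Big(1+\frac{1-\rho}{\rho}\,g_k(t)\Big)\,dt,\qquad u_k=\exp\Big(\sup_{0<\rho\le1}\varphi_k(\rho)\Big).\tag{1}$$

**Lemma 2.3.** *Fix $k\ge2$. On an $n$-vertex hypergraph of rank at most $k$, Algorithm 1 returns each maximal independent set with probability $\Omega(u_k^{-n})$. In particular, $\mu_k\le u_k$.*

**Lemma 2.4.** *For every $k\ge 2$, we have $u_k\le\max\{1.89,\ 1+e^{-\pi^2/(6(k+2))}\}$. Moreover, $u_3<1.598$.*

These lemmas are proved in Sections 4 and 6.

### 2.3 Optimality of the Bound

Both lower bounds follow from one construction, given in Section 5.

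**Lemma 2.5.** *There is a constant $b_0$ with the following property. Let $N$ and $D\ge1$ be integers such that $b:=N/2^D$ satisfies $b\ge b_0$ and $2^D\le b^{1/10}$. Then there is a hypergraph on $N$ vertices with rank at most $0.76\,b$, with at most $2^{3b}$ edges, and with at least*
$$\frac{2^N\exp(-7.57\cdot2^D)}{4N+4}$$
*maximal independent sets.*

*Proof of Theorem 2.1.* The upper bound follows from Lemmas 2.3 and 2.4.

For the lower bound, apply Lemma 2.5 with $b=\lfloor k/0.76\rfloor$, $D=\lfloor(\log b)/10\rfloor$ and $N=2^Db$. The resulting hypergraph has rank at most $k$. Taking disjoint copies gives
$$\ln\mu_k\ \ge\ \ln2-\frac{7.57}{b}-\frac{\ln(4N+4)}{N}.$$
Since $2^D\ge b^{1/10}/2$, the last term is $o(1/k)$. Also $7.57\cdot0.76<5.8$. Hence $\mu_k\ge2e^{-5.8/k}\ge2-12/k$ for large $k$. ∎

## 3 Applications

### 3.1 Converting Monotone CNFs to DNFs

View the clauses of a monotone CNF as the edges of a hypergraph. The smallest DNF for the same function has exactly one term for each minimal hitting set. Thus $T(n,m)$ is the largest DNF size of a function with a monotone CNF of at most $m$ clauses. We use the following upper bound.

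**Theorem 3.1 (Miltersen, Radhakrishnan and Wegener [8]).** *There are constants $c,\varepsilon>0$ such that the following holds for all large $n$ and all $m\in[n/\varepsilon,2^{\varepsilon n}]$. Every function of $n$ variables with a CNF of at most $m$ clauses has a DNF with at most $2^{n-cn/\log(m/n)}$ terms.*

*Proof of Theorem 2.2.* Minimal hitting sets form an antichain, so Sperner's theorem gives $T(n,m)\le2^{n-\Omega(\log n)}$. Together with Theorem 3.1, this proves the upper bound.

For the lower bound, we may assume $\varepsilon\le1$. Let $\beta=\lfloor\log(m/n)/6\rfloor$, so that $\beta\le n/6$. Choose $C\ge1/\varepsilon$ large enough that $\beta\ge\max\{b_0,2^{10}\}$. Put
$$D=\min\big\{\lfloor(\log\beta)/10\rfloor,\ \lfloor\log(n/\beta)\rfloor\big\}\ge1,\qquad q=\big\lfloor n/(2^D\beta)\big\rfloor\ge1.$$

Split the vertices into $q$ parts whose sizes differ by at most one. Each part has a size $N$ between $2^D\beta$ and $2^{D+1}\beta$. Lemma 2.5 therefore applies to it with $b=N/2^D\in[\beta,2\beta]$.

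The union of the resulting hypergraphs has at most $q\,2^{6\beta}\le m$ edges. It has at least $2^ne^{-L}$ maximal independent sets, where
$$L=7.57\,q\,2^D+q\ln(2^{D+3}\beta+4).$$
We have $q2^D\le n/\beta$. If $D=\lfloor(\log\beta)/10\rfloor$, then the logarithm in $L$ is $O(2^D)$. Otherwise $q=1$, and the logarithm is $O(\log n)$. In both cases $L=O(n/\beta+\log n)$. ∎

### 3.2 Enumerating Minimal Hitting Sets

By Lemma 2.3 and a union bound, $O(n\,u_k^n)$ runs of Algorithm 1 find all minimal hitting sets with high probability. By Theorem 2.1, no enumeration algorithm achieves a base smaller than $2-12/k$ for large $k$, because the output can be that large. So the savings of monotone local search on this problem are unconditionally optimal up to a constant factor.

### 3.3 Uniform Hypergraphs

Theorem 2.1 also holds when all edges must have size exactly $k$. Replace each edge by all its supersets of size $k$. This does not change which sets of size at least $k$ are independent. Hence it preserves every maximal independent set of size at least $k$, and there are at most $n^k$ smaller ones.

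## 4 Sequential Local Search

*Proof of Lemma 2.3.* Let $I$ be a maximal independent set of size $w$. If $w<2k$, the algorithm returns $I$ with probability at least $n^{-2k}$. This suffices because $u_k>1$. So assume $w\ge2k$.

Take a uniformly random ordering of $I$, and let $P_j$ consist of its first $j$ elements. Summing over the orders in which the algorithm can pick the elements of $I$, and applying Jensen's inequality twice, we get
$$\Pr[\text{output}=I]=w!\cdot\mathbb E\prod_{j=0}^{w-1}\frac1{|U(P_j)|}\ \ge\ \frac{w!}{\prod_{j=0}^{w-1}\mathbb E\,|U(P_j)|}.\tag{2}$$

By maximality, every $v\notin I$ has a set $Z_v\subseteq I$ of size at most $k-1$ such that $Z_v\cup\{v\}$ is an edge. If $Z_v\subseteq P_j$, then $v\notin U(P_j)$.

List the elements of $Z_v$ in a fixed order, and consider the first one that is missing from $P_j$. The probability that the first $i$ elements lie in $P_j$ and the next one does not is at most $(j/w)^i\,\frac{w-j}{w-i}$. Therefore
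$$\Pr[Z_v\not\subseteq P_j]\ \le\ \frac{w-j}{w-k}\,g_k(j/w).$$

The set $U(P_j)$ contains only $w-j$ vertices of $I$. Writing $a=(n-w)/w$, we obtain
$$\mathbb E\,|U(P_j)|\ \le\ (w-j)\Big(1+\frac{n-w}{w-k}\,g_k(j/w)\Big)\ \le\ (w-j)\,\frac{w}{w-k}\,\big(1+a\,g_k(j/w)\big).$$

Now substitute this into (2). The factors $w-j$ cancel $w!$, and $(w/(w-k))^w\le e^{2k}$. Since $g_k$ is nondecreasing,
$$\sum_{j=0}^{w-1}\ln\big(1+a\,g_k(j/w)\big)\ \le\ w\int_0^1\ln\big(1+a\,g_k(t)\big)\,dt=n\,\varphi_k(w/n).$$
Hence $I$ is returned with probability at least $e^{-2k}u_k^{-n}$.

The probabilities of the different outputs sum to one, so $M(n,k)=O(u_k^n)$. ∎

## 5 Lower Bounds

In this section we prove Lemma 2.5. All estimates assume that $b_0$ is a sufficiently large absolute constant. Note that $N\le b^{1.1}$ and $D\le(\log b)/10$.

### 5.1 Certifying Sizes by Sampling

Let $B$ be a finite set and let $s\ge1$. A *random $s$-labeling* of $B$ gives every $s$-element set $Z\subseteq B$ an independent integer label $\ell(Z)\ge s$ with
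$$\Pr[\ell(Z)\ge t]=\binom ts^{-1}\qquad\text{for all integers }t\ge s.$$
The sets with label at least $t$ thus form a sample at rate $1/\binom ts$.

We call a set $X\subseteq B$ with $|X|\ge s$ *exact* if
$$\max\{\ell(Z):Z\subseteq X,\ |Z|=s\}=|X|.$$

**Lemma 5.1.** *A fixed set $X\subseteq B$ of size $w\ge s$ is exact with probability at least $\dfrac{s}{e(w+1)}$.*

*Proof.* Let $K=\binom ws$. Every $Z$ satisfies $\Pr[\ell(Z)<w]=1-1/K$ and
$$\Pr[\ell(Z)=w]=\binom ws^{-1}-\binom{w+1}s^{-1}=\frac1K\cdot\frac{s}{w+1}.$$
The set $X$ is exact if one of its $K$ subsets of size $s$ has label $w$ and all the others have smaller labels. This happens with probability
$$K\cdot\frac1K\cdot\frac s{w+1}\cdot\Big(1-\frac1K\Big)^{K-1}\ \ge\ \frac{s}{e(w+1)}.\qquad∎$$

The bound depends essentially on the ratio $w/s$ alone. This is what lets us avoid a loss that grows with $k$.

### 5.2 The Hypergraph

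Let $V$ be a set of $N$ vertices, and put $W=\lfloor N/2\rfloor$. Partition $V$ into $2^D$ *cells*, each of size $\lfloor b\rfloor$ or $\lceil b\rceil$. Place the cells at the leaves of a complete binary tree of height $D$.

For $0\le i<D$, a *block of height $i$* is the union of the $2^i$ cells below a node of height $i$. There are $2^{D-i}$ such blocks. For a cell $C$, let $B_i(C)$ be the sibling of the block of height $i$ that contains $C$. Then
$$V=C\ \sqcup\ B_0(C)\ \sqcup\ \dots\ \sqcup\ B_{D-1}(C).\tag{3}$$

Put $s_i=\lceil b/2^{i+3}\rceil$. Independently for each block $B$ of height $i$, choose a random $s_i$-labeling $\ell_B$ of $B$. Call an $s_i$-element set $Z\subseteq B$ *marked* in $B$ if $\ell_B(Z)\ge|B|/3$.

The edges of our hypergraph $H$ are all sets $Y\cup Z_0\cup\dots\cup Z_{D-1}$ for which there is a cell $C$ such that:

- **(E1)** $Y\subseteq C$ and $|Y|\le b/2+b^{2/3}+1$;
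- **(E2)** each $Z_i$ is marked in $B_i(C)$;
- **(E3)** $|Y|+\sum_{i<D}\ell_{B_i(C)}(Z_i)>W$.

Since $\sum_{i<D}s_i\le b/4+D$, every edge has size at most $3b/4+b^{2/3}+D+1\le0.76\,b$.

Call a set $X\subseteq V$ *balanced* if $|X|=W$ and $\big||X\cap C|-b/2\big|\le b^{2/3}$ for every cell $C$. For a balanced set $X$ and a block $B$ of height $i$, we have
$$s_i\ \le\ \frac{|B|}{6},\qquad \frac{|B|}{3}\ \le\ |X\cap B|,\qquad |X\cap B|+1\ \le\ e^{0.01}\,2^{i-1}b.\tag{4}$$
These inequalities follow from $2^i(b-1)\le|B|\le2^i(b+1)$ and $\big||X\cap B|-2^{i-1}b\big|\le2^ib^{2/3}$.

Call $X$ *good* if it is balanced and, for every block $B$, the set $X\cap B$ is exact for $\ell_B$.

**Lemma 5.2.** *Every good set is a maximal independent set of $H$.*

*Proof.* Let $X$ be good. Suppose that $X$ contains an edge $Y\cup Z_0\cup\dots\cup Z_{D-1}$ defined by a cell $C$. Then $|Y|\le|X\cap C|$, and exactness gives $\ell_{B_i(C)}(Z_i)\le|X\cap B_i(C)|$ for each $i$. By (3), the left-hand side of (E3) is at most $|X|=W$. This is a contradiction, so $X$ is independent.

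Now let $v\notin X$, and let $C$ be the cell containing $v$. The set $Y=(X\cap C)\cup\{v\}$ satisfies (E1) because $X$ is balanced. By exactness, for each $i$ there is a set $Z_i\subseteq X\cap B_i(C)$ of size $s_i$ whose label equals $|X\cap B_i(C)|$. These sets are marked, by (4). By (3), the left-hand side of (E3) equals $W+1$. Hence $X\cup\{v\}$ contains an edge. ∎

### 5.3 Counting Good Sets and Edges

Let $G$ be the number of good sets, and let $F$ be the number of edges of $H$.

**Lemma 5.3.** *We have $\mathbb E\,G\ge\gamma$, where $\gamma:=2^N\exp(-7.57\cdot2^D)/(2N+2)$.*

*Proof.* A uniformly random subset of $V$ has size $W$ with probability at least $1/(N+1)$. By Hoeffding's inequality and a union bound, it violates the balance condition in some cell with probability at most
$$2^{D+1}e^{-b^{1/3}}\ \le\ \frac{1}{2N+2}.$$
So there are at least $2^N/(2N+2)$ balanced sets.

Fix a balanced set $X$ and a block $B$ of height $i$. By Lemma 5.1 and (4), the set $X\cap B$ is exact with probability at least
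$$\frac{b\,2^{-i-3}}{e^{1.01}\,2^{i-1}b}=e^{-1.01}\,4^{-(i+1)}.$$
Different blocks have independent labelings, even when one block contains the other. Therefore
$$-\ln\Pr[X\text{ is good}]\ \le\ \sum_{i\ge0}2^{D-i}\big(1.01+(i+1)\ln4\big)=2^D(2.02+4\ln4)\ <\ 7.57\cdot2^D.$$
Summing over all balanced sets proves the lemma. ∎

**Lemma 5.4.** *We have $\mathbb E\,F\le2^{2b}$.*

*Proof.* Let $B$ be a block of height $i$, and put $t=\lceil|B|/3\rceil$. By (4), $t-s_i\ge|B|/6$. The expected number of sets marked in $B$ is therefore
$$\binom{|B|}{s_i}\Big/\binom t{s_i}\ \le\ \Big(\frac{|B|}{t-s_i}\Big)^{s_i}\ \le\ 6^{s_i}.$$

An edge is specified by a cell $C$, a subset of $C$, and one marked set in each of the blocks $B_i(C)$. These blocks are labeled independently. Hence
$$\mathbb E\,F\ \le\ 2^D\cdot2^{b+1}\cdot6^{\,b/4+D}\ \le\ 2^{2b}.\qquad∎$$

*Proof of Lemma 2.5.* By Lemmas 5.3 and 5.4, the random variable $G/\gamma-F/2^{2b+1}$ has expectation at least $1/2$. Fix labelings for which it is at least $1/2$.

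Then $G\ge\gamma/2$, and Lemma 5.2 gives the required number of maximal independent sets. Using $G\le2^N$ and $2^D\le b^{1/10}$, we also get
$$F\ \le\ 2^{2b+1}\,\frac{G}{\gamma}\ \le\ 2^{2b+1}(2N+2)\exp(7.57\cdot2^D)\ \le\ 2^{3b}.$$
The rank was bounded in Section 5.2. ∎

## 6 Evaluating the Upper Bound

*Proof of Lemma 2.4.* Let $\mathcal H(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$. For $t<1$, we have
$$1+\frac{1-\rho}{\rho}\,g_k(t)=\frac{1-\rho t}{\rho(1-t)}\cdot\Big(1-\frac{(1-\rho)\,t^{k-1}}{1-\rho t}\Big).$$
Taking logarithms and integrating gives
$$\varphi_k(\rho)=\mathcal H(\rho)+\rho\int_0^1\ln\Big(1-\frac{(1-\rho)\,t^{k-1}}{1-\rho t}\Big)\,dt.$$
The integral is nonpositive. So for $\rho>2/3$ we have $\varphi_k(\rho)\le\mathcal H(2/3)<\ln1.89$.

For $\rho\le2/3$, we have $\frac{1-\rho t}{1-\rho}\le1+2(1-t)\le t^{-2}$. The integral is then at most
$$\int_0^1\ln(1-t^{k+1})\,dt=-\sum_{j\ge1}\frac1{j\,((k+1)j+1)}\ \le\ -\frac{\pi^2}{6(k+2)}=:-\theta.$$
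Since $\max_\rho(\mathcal H(\rho)-\theta\rho)=\ln(1+e^{-\theta})$, the first claim follows.

For the second claim, fix $a_0>0$ and set
$$A=\int_0^1\ln(1+a_0g_k)\,dt,\qquad A'=\int_0^1\frac{g_k}{1+a_0g_k}\,dt.$$
The function $a\mapsto\ln(1+a\,g_k(t))$ is concave, so it lies below its tangent at $a_0$. This gives
$$\varphi_k(\rho)\ \le\ \rho\,(A-a_0A')+(1-\rho)A'\ \le\ \max\{A-a_0A',\,A'\}.$$
For $k=3$ and $a_0=1.45$, we compute
$$A=\frac{3.9\ln3.9-2.45\ln2.45}{1.45}-1=1.1464\ldots,\qquad A'=\frac1{1.45}\Big(1-\frac{\ln(3.9/2.45)}{1.45}\Big)=0.4685\ldots.$$
Both $A-a_0A'$ and $A'$ are smaller than $0.4686$. Hence $u_3<e^{0.4686}<1.598$. ∎

## 7 Conclusion

We determined the order of $2-\mu_k$ and the order of $n-\log T(n,m)$. In both cases the logarithmic loss of the construction from complete hypergraphs can be avoided.

Three questions remain. First, we do not determine the leading constant: $k(2-\mu_k)$ lies between $\pi^2/6-o(1)$ and $12$, and we do not know whether it converges.

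Second, our construction overtakes Tomescu's only for very large $k$. His may still be optimal for $k=3$, where $1.584<\mu_3<1.598$.

Third, the hitting sets we construct are minimal, but we do not claim that they have minimum size. Can a hypergraph of rank $k$ whose smallest hitting set has size $n/2$ have $2^{n-O(n/k)}$ hitting sets of that size? This question is closely tied to monotone depth-three circuits for majority [6]. Our result shows that a negative answer would need more than inclusion-minimality.

## References

[1] M. Cochefert, J.-F. Couturier, S. Gaspers, and D. Kratsch. Faster algorithms to enumerate hypergraph transversals. *LATIN*, 2016.

[2] B. C. Esmer, A. Kulik, D. Marx, D. Neuen, and R. Sharma. Optimally repurposing existing algorithms to obtain exponential-time approximations. *SODA*, 2024.

[3] F. V. Fomin, S. Gaspers, D. Lokshtanov, and S. Saurabh. Exact algorithms via monotone local search. *J. ACM* 66(2), 2019.

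[4] P. Flajolet and G. N. Martin. Probabilistic counting algorithms for data base applications. *J. Comput. Syst. Sci.* 31(2), 1985.

[5] S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, 2026.

[6] M. Gurumukhani, R. Paturi, P. Pudlák, M. Saks, and N. Talebanfard. Local enumeration and majority lower bounds. *CCC*, 2024.

[7] Z. Lonc and M. Truszczyński. On the number of minimal transversals in 3-uniform hypergraphs. *Discrete Math.* 308, 2008.

[8] P. B. Miltersen, J. Radhakrishnan, and I. Wegener. On converting CNF to DNF. *Theor. Comput. Sci.* 347, 2005.

[9] J. W. Moon and L. Moser. On cliques in graphs. *Israel J. Math.* 3, 1965.

[10] R. Paturi, P. Pudlák, M. E. Saks, and F. Zane. An improved exponential-time algorithm for $k$-SAT. *J. ACM* 52(3), 2005.

[11] R. Paturi, P. Pudlák, and F. Zane. Satisfiability coding lemma. *FOCS*, 1997.

[12] J. Radhakrishnan. An entropy proof of Bregman's theorem. *J. Combin. Theory Ser. A* 77, 1997.

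[13] M. Talagrand. How much are increasing sets positively correlated? *Combinatorica* 16, 1996.

[14] I. Tomescu. Le nombre maximum de cliques et de recouvrements par cliques des hypergraphes chromatiques complets. *Discrete Math.* 37, 1981.
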